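\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Infinite automorphism groups of Fano threefolds]{A short proof of the classification of Fano threefolds with infinite automorphism groups}
\author{Claude}
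\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov, Przyjalkowski, and Shramov on smooth Fano threefolds with infinite automorphism groups, including the case of Picard rank~$1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

Smooth Fano threefolds over an algebraically closed field of characteristic zero form $105$ deformation families. The $17$ families of Picard rank~$1$ go back to Iskovskikh, and the other $88$ were found by Mori and Mukai (see \cite{IP99} and \cite{MM}).

The automorphism group of such a threefold is a linear algebraic group, and the first question about it is whether it is finite. For Picard rank~$1$ this was answered by Prokhorov~\cite{Pr90}. Kuznetsov, Prokhorov, and Shramov~\cite{KPS} gave a detailed proof based on the Hilbert schemes of lines and conics, and Dubouloz, Fujita, and Kishimoto~\cite{DFK} recently gave another treatment of degree~$22$. The answer for all Picard ranks is due to Cheltsov, Przyjalkowski, and Shramov. As in their paper, we write $\gimel(X)=\rho.N$ if $X$ belongs to the $N$-th family of Picard rank~$\rho$. The family added in the erratum to \cite{MM} is $4.13$.

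\begin{theorem}[{\cite[Theorem~1.2]{CPS}}]
\label{theorem:main}
The families of smooth Fano threefolds fall into three classes.
\begin{itemize}
\item[(i)] Every member has an infinite automorphism group in the families
\begin{multline*}
1.15,\ 1.16,\ 1.17,\ 2.26,\ldots,2.36,\ 3.9,\ 3.13,\ldots,3.31,\\
4.2,\ldots,4.12,\ 5.1,\ 5.2,\ 5.3,\ 6.1,\ 7.1,\ 8.1,\ 9.1,\ 10.1.
\end{multline*}
\item[(ii)] A general member has a finite automorphism group, and some member has an infinite one, in the families
$$
1.10,\ 2.20,\ 2.21,\ 2.22,\ 2.24,\ 3.5,\ 3.8,\ 3.10,\ 3.12,\ 4.13.
$$
\item[(iii)] Every member has a finite automorphism group in the other $42$ families.
\end{itemize}
\end{theorem}

The proof in \cite{CPS} quotes the case of rank~$1$ from \cite{KPS}, and then computes the identity component of $\Aut(X)$ for every member of every other family. This yields more than Theorem~\ref{theorem:main}, and we do not recover that list of groups. Our purpose is to show that the theorem itself has a much shorter proof, which uses no result of \cite{CPS}, \cite{KPS}, or \cite{Pr90}.

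For assertion~(i) no group has to be computed. The Riemann--Roch formula produces a vector field in $44$ of the $53$ families, and eight of the other nine come from products and cones. For assertion~(iii), a Lefschetz theorem for twisted $2$-forms replaces the study of lines and conics in rank~$1$. In higher rank, one lemma on conic bundles covers all the families that are not blow ups. Each of the others is a blow up along an irrational curve, or a blow up of a threefold already treated. For assertion~(ii), semicontinuity reduces the problem to finding two members of each family. In particular, one dimension count on the quintic del Pezzo threefold replaces the classification of the special members of the families $1.10$, $2.20$, and~$2.22$.

The tools are not new; the saving comes from the way they are combined. The Riemann--Roch formula for the tangent bundle is well known. It is used in \cite[\S3.1]{BFT} in the opposite direction, to compute $h^1(T_X)$ from the results of \cite{CPS}. The Lefschetz theorem is due to Peternell and Wi\'sniewski \cite[Lemma~2.9.a]{PW}, who also study cyclic covers. In the proof of their Proposition~2.7 they point out that this lemma can replace Prokhorov's theorem for genera $7,\ldots,10$. For a cohomological argument in genus~$6$ see also~\cite{DIM}. Double projection from an invariant line is the method of~\cite{Pr90}. From \cite{CPS} we borrow the use of non-uniruled invariant subvarieties, of discriminant curves together with the parity argument for the family~$3.2$, of ramification points, and of the representation of $\PGL_2$ on the quadrics through a twisted quartic.

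The paper is organized by constructions. After the preliminaries in \S\ref{section:preliminaries}, we prove assertion~(i) in \S\ref{section:large}. Assertion~(iii) is proved in \S\ref{section:rank-one} for rank~$1$, and in \S\ref{section:conic} and \S\ref{section:irrational} for higher rank. Assertion~(ii) is proved in \S\ref{section:rational} and \S\ref{section:V5}, except for the family $2.24$, which belongs with the conic bundles of \S\ref{section:conic}. Appendix~\ref{section:table} shows where each family is treated.

\medskip
\textbf{Notation and conventions.}
Fano varieties are always smooth. The number $\dim\Aut(X)=h^0(T_X)$ does not change under extensions of the ground field, so by the Lefschetz principle we work over~$\CC$. We write $\Aut(Y;Z)$ for the group of automorphisms of $Y$ that preserve $Z$, and a superscript $0$ marks the identity component. A \emph{one-parameter group} is a group isomorphic to $\Ga$ or~$\Gm$. The space of binary forms of degree $n$ is denoted by~$U_n$. The symbols $Q$, $V_5$, and $W$ stand for the smooth quadric in $\PP^4$, the quintic del Pezzo threefold in $\PP^6$, and the smooth divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$.

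The descriptions of the families and their invariants $(-K_X)^3$ and $h^{1,2}(X)$ are taken from the tables in \cite[Chapter~12]{IP99} and \cite{MM}. For Mukai's models of the families $1.5,\ldots,1.9$ see \cite{Mu89} and \cite[Theorem~1.1]{BKM}. The only other results on Fano threefolds that we quote are two examples of Mukai and Umemura \cite{MU} and the double projection from a line (Theorem~\ref{theorem:double-projection}).

\section{Preliminaries}
\label{section:preliminaries}

Let $X$ be a Fano threefold. Since $\Aut(X)$ is a linear algebraic group, it is infinite if and only if it contains a one-parameter subgroup. The group $\Aut^0(X)$ acts on every complete linear system on~$X$. By Blanchard's lemma \cite[Proposition~4.2.1]{BSU}, its action descends along every morphism with connected fibers onto a normal projective variety. In particular, if $X$ is the blow up of a smooth threefold $Y$ along a smooth curve $Z$, possibly disconnected, then
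\begin{equation}
\label{eq:blow-up}
\Aut^0(X)\cong\Aut^0(Y;Z).
\end{equation}

\begin{lemma}
\label{lemma:RR}
For a Fano threefold $X$ of Picard rank $\rho$, one has $H^2(T_X)=H^3(T_X)=0$ and
$$
h^0(T_X)-h^1(T_X)=\chi(T_X)=\tfrac12(-K_X)^3+\rho-h^{1,2}(X)-18.
$$
\end{lemma}

\begin{proof}
Since $T_X\cong\Omega^2_X(-K_X)$, the vanishing follows from the Akizuki--Nakano theorem. The Riemann--Roch formula reads
$$
\chi(T_X)=\tfrac12c_1^3-\tfrac{19}{24}c_1c_2+\tfrac12c_3.
$$
Here $c_1c_2=24\chi(\cO_X)=24$ and $c_3=2+2\rho-2h^{1,2}(X)$.
\end{proof}

\begin{remark}
\label{remark:Hilbert}
Embed the members of a deformation family into $\PP^N$ by $|-mK_X|$ for a fixed large~$m$. They form a connected open subset $\cH$ of the Hilbert scheme, in which the isomorphism classes are the orbits of $\PGL_{N+1}$. By the Euler sequence and Kodaira vanishing, the bundle $T_{\PP^N}\vert_X$ has no higher cohomology, and its space of sections has dimension $\dim\PGL_{N+1}$. By Lemma~\ref{lemma:RR}, the normal bundle of $X$ has no higher cohomology either. Hence $\cH$ is smooth and irreducible, and
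\begin{equation}
\label{eq:Hilbert}
\dim\cH=\dim\PGL_{N+1}-\chi(T_X).
\end{equation}
The function $h^0(T_X)$ is upper semicontinuous on $\cH$. So if one member has a finite automorphism group, then a general member does.
\end{remark}

Call a family \emph{mixed} if it has a member with a finite automorphism group and a member with an infinite one. By Remark~\ref{remark:Hilbert}, assertion~(ii) of Theorem~\ref{theorem:main} says exactly that its ten families are mixed.

\begin{lemma}[{cf. \cite[Lemma~2.1]{CPS}}]
\label{lemma:span}
Let a one-parameter group $G$ act on a projective variety $Y$, and let $Z\subset Y$ be an invariant irreducible subvariety that is not uniruled. Then $G$ fixes $Z$ pointwise. If $\varphi\colon Y\to\PP^n$ is an equivariant morphism, then $G$ fixes the linear span of $\varphi(Z)$ pointwise.
\end{lemma}

\begin{proof}
The closure of a non-trivial orbit is a rational curve, which gives the first assertion. The fixed locus of $G$ in $\PP^n$ is a finite union of linear subspaces, and one of them contains $\varphi(Z)$.
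\end{proof}

The threefold $V_5$ is the only member of the family $1.15$ up to isomorphism. Mukai and Umemura \cite{MU} realized it as the closure of the $\PGL_2$-orbit of the octahedral form in $\PP(U_6)$. If sextics are written as $f=\sum\binom{6}{i}a_ix^{6-i}y^i$, then $V_5$ is defined by
\begin{equation}
\label{eq:V5}
\begin{gathered}
a_0a_4-4a_1a_3+3a_2^2=a_0a_5-3a_1a_4+2a_2a_3=a_0a_6-9a_2a_4+8a_3^2=0,\\
a_1a_6-3a_2a_5+2a_3a_4=a_2a_6-4a_3a_5+3a_4^2=0.
\end{gathered}
\end{equation}

\begin{lemma}
\label{lemma:V5}
One has $\Aut^0(V_5)=\PGL_2$. A one-parameter subgroup $G\subset\PGL_2$ has finitely many fixed points on $V_5$, and the $G$-invariant irreducible curves of degree at most $5$ on $V_5$ form a family of dimension at most~$1$.
\end{lemma}

\begin{proof}
In this case $\cH$ is a single orbit, so \eqref{eq:Hilbert} gives $\dim\Aut(V_5)=\chi(T_{V_5})=3$. This proves the first assertion.

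Up to conjugation, $G$ acts by $(x,y)\mapsto(tx,y)$ or by $(x,y)\mapsto(x+ty,y)$. In both cases its fixed points in $\PP(U_6)$ are monomials. Hence every invariant irreducible curve is the closure of an orbit. If all coefficients of $f$ are non-zero, then the orbit of $f$ spans $\PP(U_6)$. Indeed, its span contains all seven monomials in the first case, and the seven independent forms $(y\,\partial/\partial x)^if$, $0\le i\le6$, in the second. An irreducible curve of degree at most $5$ does not span $\PP^6$. So all the curves in question lie on the surface $V_5\cap\{a_0a_1\cdots a_6=0\}$. Since distinct orbits are disjoint, the last assertion follows.
\end{proof}

\section{Threefolds of large degree, products, and cones}
\label{section:large}

This section deals with the families in assertion~(i) of Theorem~\ref{theorem:main}.

\begin{lemma}
\label{lemma:large}
The group $\Aut(X)$ is infinite whenever
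\begin{multline*}
\gimel(X)\in\{1.15,\ 1.16,\ 1.17,\ 2.26,\ldots,2.36,\ 3.15,\ldots,3.31,\\
4.3,\ldots,4.12,\ 5.1,\ 5.2,\ 5.3\}.
\end{multline*}
\end{lemma}

\begin{proof}
For $\rho=1,2,3,4,5$, the listed families have degree at least $40$, $34$, $32$, $30$, $28$, respectively. All of them have $h^{1,2}=0$, except for $2.28$, which has degree $40$ and $h^{1,2}=1$. Thus $h^0(T_X)\ge\chi(T_X)>0$ by Lemma~\ref{lemma:RR}.
\end{proof}

\begin{lemma}
\label{lemma:cones}
The group $\Aut(X)$ is infinite whenever
$$
\gimel(X)\in\{3.9,\ 3.13,\ 3.14,\ 4.2,\ 6.1,\ 7.1,\ 8.1,\ 9.1,\ 10.1\}.
$$
\end{lemma}

\begin{proof}
If $\rho\ge6$, then $X$ has $\PP^1$ as a direct factor.

In the families $3.9$, $3.14$, and $4.2$, one starts with the cone over a Veronese surface, a plane, or a smooth quadric surface. One then blows up the vertex and a curve in a hyperplane section that misses the vertex. The group $\Gm$ acts along the rulings of the cone and fixes both centers, so it acts on~$X$.

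In the family $3.13$, one blows up $W\subset\PP^2\times\PP^2$ along a curve $C\cong\PP^1$ that is embedded as a conic by each projection. The action of $\Aut(C)\cong\PGL_2$ therefore extends to $\PP^2\times\PP^2$. The equation of $W$ lies in the kernel of the restriction map
$$
H^0\big(\cO_{\PP^2\times\PP^2}(1,1)\big)\cong U_2\otimes U_2\longrightarrow U_4,
$$
and this kernel is $U_2\oplus U_0$. Since $U_2$ is the adjoint representation, every vector in $U_2\oplus U_0$ has an infinite stabilizer. The stabilizer of the equation preserves $W$ and acts faithfully on $C$, so \eqref{eq:blow-up} applies.
\end{proof}

\section{Complete intersections and double covers}
\label{section:rank-one}

Here we treat the families
$$
1.1,\ldots,1.9,\ 1.11,\ldots,1.14.
$$
If $\cO_X(-K_X)\cong\cO_X(k)$, then $T_X\cong\Omega^2_X(k)$. Unlike vector fields, twisted forms restrict to subvarieties, so we can compare $X$ with an ambient variety.

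\begin{lemma}[{cf. \cite[\S1 and Lemma~2.9.a]{PW}}]
\label{lemma:Lefschetz}
Let $Y$ be a Fano variety of Picard rank~$1$ with an ample line bundle $\cO_Y(1)$, and let $d\ge k\ge1$. Suppose that $H^0(\Omega^2_Y(k))=0$. Then $H^0(\Omega^2_X(k))=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $\dim Y\ge4$, $b_3(Y)=0$, and $X$ is a smooth divisor in $|\cO_Y(d)|$;
\item[(b)] $\dim Y=3$, and $\pi\colon X\to Y$ is a double cover branched over a smooth divisor $B\in|\cO_Y(2d)|$, with $\cO_X(1)=\pi^*\cO_Y(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $j=k-d\le0$, and put $B=X$ in case~(a). In both cases we have the residue sequence
\begin{equation}
\label{eq:residue}
0\longrightarrow\Omega^2_Y(j)\longrightarrow\Omega^2_Y(\log B)(j)\longrightarrow\Omega^1_B(j)\longrightarrow0.
\end{equation}

In case~(a), the kernel of the surjection $\Omega^2_Y(k)\to\Omega^2_X(k)$ is the middle term of~\eqref{eq:residue}, see \cite[2.3]{EV}. So it is enough to show that $H^1$ of this term vanishes. If $j<0$, then $H^1$ of both outer terms vanishes by the Akizuki--Nakano theorem. Let $j=0$. Then $H^1(\Omega^2_Y)=0$ because $b_3(Y)=0$. By the Lefschetz hyperplane theorem, $H^1(\Omega^1_X)$ is spanned by the restriction of $h=c_1(\cO_Y(1))$. Up to a non-zero factor, the connecting map $H^1(\Omega^1_X)\to H^2(\Omega^2_Y)$ is the Gysin map, which sends $h\vert_X$ to $d\cdot h^2\ne0$. So the connecting map is injective, and the vanishing follows.

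In case~(b), splitting forms into invariant and anti-invariant parts gives
$$
\pi_*\Omega^2_X(k)\cong\Omega^2_Y(k)\oplus\Omega^2_Y(\log B)(j),
$$
see \cite[Lemma~3.16]{EV}. So it is enough to show that the outer terms of \eqref{eq:residue} have no sections. For $j<0$ this is again the Akizuki--Nakano theorem. For $j=0$ it holds because $h^{2,0}(Y)=0$ and $h^{1,0}(B)=h^{1,0}(Y)=0$.
\end{proof}

Mukai's homogeneous varieties are
$$
\Gr(2,5),\quad \mathrm{OGr}_+(5,10),\quad \Gr(2,6),\quad \mathrm{LGr}(3,6),
$$
and the five-dimensional adjoint variety of the group $\mathrm{G}_2$. We take each of them in its minimal embedding, in which it is covered by lines.

\begin{lemma}
\label{lemma:homogeneous}
One has $H^0(\Omega^2_{\PP^n}(k))=0$ for $k\le2$, and $H^0(\Omega^2_\Sigma(1))=0$ for each of Mukai's homogeneous varieties~$\Sigma$.
\end{lemma}

\begin{proof}
The first assertion is a case of Bott's formula. Let $\omega$ be a section of $\Omega^2_\Sigma(1)$, and let $\ell\subset\Sigma$ be a line. Contraction with $\omega$ gives a map
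$$
\cO_\ell(2)\cong T_\ell\longrightarrow\Omega^1_\Sigma(1)\vert_\ell.
$$
Since $T_\Sigma$ is globally generated, the target is a sum of line bundles of degree at most~$1$, so this map is zero. Hence, at every point $p$, the kernel of $\omega$ contains the subspace $D\subset T_p\Sigma$ spanned by the directions of the lines through~$p$.

The subspace $D$ is non-zero and invariant under the stabilizer of~$p$. The first four varieties are irreducible Hermitian symmetric spaces, so for them $T_p\Sigma$ is an irreducible representation of the stabilizer. For the adjoint variety, the only non-zero proper invariant subspace is the contact hyperplane. Thus $D$ has codimension at most~$1$. A skew form of rank at most $1$ is zero, so $\omega=0$.
\end{proof}

\begin{corollary}
\label{corollary:rank-one}
The group $\Aut(X)$ is finite whenever
$$
\gimel(X)\in\{1.1,\ldots,1.9,\ 1.11,\ldots,1.14\}.
$$
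\end{corollary}

\begin{proof}
Let $k$ be the Fano index of $X$. Apart from the family $1.11$, the possibilities are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}
\hline
$\gimel(X)$ & $k$ & description\\
\hline
$1.2$(a), $1.3$, $1.4$ & $1$ & type $(4)$, $(2,3)$, $(2,2,2)$ in a projective space\\
$1.13$, $1.14$ & $2$ & type $(3)$, $(2,2)$ in a projective space\\
$1.5$(a) & $1$ & type $(1,1,2)$ in $\Gr(2,5)$\\
$1.6,\ldots,1.9$ & $1$ & type $(1,\ldots,1)$ in the other four varieties $\Sigma$\\
\hline
$1.1$, $1.2$(b), $1.5$(b) & $1$ & double cover of $\PP^3$, $Q$, $V_5$ with $d=3,2,1$\\
$1.12$ & $2$ & double cover of $\PP^3$ with $d=2$\\
\hline
\end{tabular}
\end{center}

In the first four rows, $X$ is a smooth complete intersection $f_1=\ldots=f_c=0$ in a homogeneous variety $Y_0$, and all $f_i$ have degree at least~$k$. Let $f_1$ have the largest degree, and replace it by a general form of that degree in the ideal $(f_1,\ldots,f_c)$. Its zero locus $Y_1$ is smooth away from $X$ by Bertini's theorem. It is smooth along $X$ because the differentials of the $f_i$ are independent there. Repeating this, we obtain a chain
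$$
Y_0\supset Y_1\supset\ldots\supset Y_c=X
$$
of smooth divisors. All $Y_i$ are Fano by adjunction. By the Lefschetz hyperplane theorem they have Picard rank~$1$, and $b_3(Y_i)=b_3(Y_0)=0$ for $i<c$. So Lemmas~\ref{lemma:homogeneous} and~\ref{lemma:Lefschetz}(a) give
$$
H^0(T_X)=H^0(\Omega^2_X(k))=0.
$$
The same argument applied to $Q\subset\PP^4$ and to the linear section $V_5\subset\Gr(2,5)$ shows that $\Omega^2_Q(1)$ and $\Omega^2_{V_5}(1)$ have no sections. Now the last two rows follow from Lemma~\ref{lemma:Lefschetz}(b).

Finally, let $\gimel(X)=1.11$. Then $|-K_X|$ defines a double cover of the cone $\PP(1,1,1,2)\subset\PP^6$, branched over the vertex and a smooth surface $B$ of weighted degree~$6$. The surface $B$ spans $\PP^6$, and it is not uniruled since its canonical bundle is $\cO_B(1)$. By Lemma~\ref{lemma:span}, a one-parameter group acting on $X$ acts trivially on $\PP^6$, and therefore on~$X$.
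\end{proof}

\section{Conic bundles}
\label{section:conic}

The families treated in this section are
$$
2.2,\ 2.6,\ 2.8,\ 2.18,\ 2.24,\ 3.1,\ 3.2,\ 3.3.
$$
Each of their members is a \emph{standard conic bundle}: there is a flat morphism $X\to S$ onto a smooth surface whose fibers are conics, and $\rho(X)=\rho(S)+1$. We use the following local facts, see \cite[Chapitre~I]{Be77} or \cite[\S3]{Pr18}. The discriminant curve $\Delta\subset S$ is reduced and at worst nodal. The fiber over a smooth point of $\Delta$ is a pair of distinct lines. These lines define a double cover of the normalization of $\Delta$, which is branched exactly at the points lying over the nodes.

\begin{lemma}
\label{lemma:conic}
Let a Fano threefold $X$ be a standard conic bundle over $S$. Then $\Aut(X)$ is finite in each of the following cases:
\begin{itemize}
\item[(a)] $S=\PP^2$, and $\Delta$ is a smooth cubic or has degree at least $4$;
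\item[(b)] $S=\PP^1\times\PP^1$, and $\Delta$ has bidegree $(a,b)$ with $a,b\ge3$;
\item[(c)] $S=\PP^1\times\PP^1$, and $\Delta$ has bidegree $(5,2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $G\subset\Aut(X)$ is a one-parameter subgroup. It acts on $S$, preserves every component of $\Delta$, and fixes every node.

We first show that the action on $S$ is non-trivial. Otherwise $G$ acts non-trivially on the geometric generic fiber. There it has either one fixed point, or two fixed points with opposite tangent weights. In both cases the fixed points are Galois invariant, so they give a divisor on $X$ of degree $1$ on the fibers. On the other hand, every divisor class is a rational combination of $K_X$ and classes pulled back from $S$. So it has the same degree on the two lines of a reducible fiber, and its degree on a fiber is even. This is a contradiction.

It follows that the union of the curves in $S$ fixed pointwise by $G$ is at most one line if $S=\PP^2$, and at most two fibers of one ruling if $S=\PP^1\times\PP^1$.

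Let $C$ be a component of $\Delta$ that is not fixed pointwise. Then its normalization is $\PP^1$ and carries at most two fixed points. If $\nu$ is the number of points of the normalization lying over the nodes of $\Delta$, then adjunction gives
$$
(K_S+\Delta)\cdot C=\nu-2\le0.
$$
In cases (a) and (b), either $\Delta$ is an elliptic curve or $K_S+\Delta$ is ample. So there is no such component, and all of $\Delta$ is fixed pointwise. This is impossible by the previous paragraph.

In case~(c), the class $K_S+\Delta$ has bidegree $(3,0)$, so it is positive on every curve other than the fibers $\{p\}\times\PP^1$. Hence all other components of $\Delta$ are fixed pointwise. This forces $\Delta$ to consist of two curves $\PP^1\times\{q\}$ and five curves $\{p\}\times\PP^1$. Each of the first two contains exactly five nodes. But a double cover of $\PP^1$ cannot have five branch points.
\end{proof}

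\begin{corollary}
\label{corollary:conic}
The group $\Aut(X)$ is finite whenever
$$
\gimel(X)\in\{2.2,\ 2.6,\ 2.8,\ 2.18,\ 3.1,\ 3.2,\ 3.3\}.
$$
\end{corollary}

\begin{proof}
In the first four families, $X$ is a standard conic bundle over $\PP^2$ with discriminant of degree $8$, $6$, $6$, and $4$. In the last three, the base is $\PP^1\times\PP^1$, and the discriminant has bidegree $(4,4)$, $(5,2)$, and $(3,3)$, up to the order of the factors.
\end{proof}

\begin{corollary}
\label{corollary:2-24}
The family $2.24$ is mixed.
\end{corollary}

\begin{proof}
Its members are the smooth divisors $\sum x_iq_i(y)=0$ in $\PP^2\times\PP^2$, where the $q_i$ are quadratic forms. The divisor $\sum x_iy_i^2=0$ is smooth and carries an action of $\Gm^2$. For general $q_i$, the discriminant of the first projection is a general plane section of the cubic hypersurface of singular conics in $\PP^5$. The singular locus of this hypersurface is a surface. So the discriminant is a smooth cubic, and Lemma~\ref{lemma:conic} applies.
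\end{proof}

\section{Blow ups with finite automorphism groups}
\label{section:irrational}

We now finish the proof of assertion~(iii). The remaining $22$ families all consist of blow ups.

\begin{lemma}
\label{lemma:irrational}
The group $\Aut(X)$ is finite whenever
$$
\gimel(X)\in\{2.4,\ 2.7,\ 2.9,\ 2.12,\ 2.13,\ 2.14,\ 2.15,\ 2.17,\ 2.23,\ 2.25,\ 3.7,\ 4.1\}.
$$
\end{lemma}

\begin{proof}
In these families $X$ is the blow up of a threefold $Y$, specified below, along a smooth irreducible curve $C$ of positive genus. Suppose that $\Aut(X)$ is infinite. By \eqref{eq:blow-up} and Lemma~\ref{lemma:span}, some one-parameter subgroup $G\subset\Aut(Y)$ fixes $C$ pointwise.

For $2.4$, $2.9$, $2.12$, $2.15$, and $2.25$ we have $Y=\PP^3$. The degree and genus of $C$ are $(9,10)$, $(7,5)$, $(6,3)$, $(6,4)$, and $(4,1)$. So $C$ is not a plane curve, and $G$ acts trivially by Lemma~\ref{lemma:span}, which is absurd.

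For $2.7$, $2.13$, $2.17$, and $2.23$ we have $Y=Q$. Plane sections of $Q$ are conics, so $C$ spans at least a hyperplane. Hence a generator $\xi\in\mathfrak{so}_5$ of the Lie algebra of $G$ has an eigenspace of dimension at least~$4$. Eigenspaces with non-zero eigenvalues are isotropic, so this one is the kernel of~$\xi$. Thus $\xi$ is a skew matrix of rank at most~$1$, and $\xi=0$, which is absurd.

For $2.14$ we have $Y=V_5$, and we get a contradiction with Lemma~\ref{lemma:V5}.

For $3.7$ and $4.1$ we have $Y=W$ and $Y=\PP^1\times\PP^1\times\PP^1$, and $C$ is the complete intersection of two divisors in $|H|$, where $H=-\frac12K_Y$. (For $4.1$, project the divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$ to three of the factors.) Let $\varphi$ be the projection of $Y$ to any of the factors $\PP^2$ or $\PP^1$, and let $A$ be the pull back of a hyperplane. In the Koszul resolution
$$
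0\longrightarrow\cO_Y(A-2H)\longrightarrow\cO_Y(A-H)^{\oplus2}\longrightarrow\mathcal{I}_C(A)\longrightarrow0,
$$
the middle term has no sections, and the left term has no $H^1$ by Kodaira vanishing. So $\varphi(C)$ lies in no hyperplane. By Lemma~\ref{lemma:span}, the group $G$ acts trivially on every factor, and hence on $Y$. This is again a contradiction.
\end{proof}

\begin{corollary}
\label{corollary:inherit}
The group $\Aut(X)$ is finite whenever
$$
\gimel(X)\in\{2.1,\ 2.3,\ 2.5,\ 2.10,\ 2.11,\ 2.16,\ 2.19,\ 3.4,\ 3.6,\ 3.11\}.
$$
\end{corollary}

\begin{proof}
Here $X$ is the blow up of a Fano threefold $Y$ along a smooth curve. One has $\gimel(Y)\in\{1.11,\ldots,1.14\}$ in the first seven cases, $\gimel(Y)=2.18$ for $3.4$, and $\gimel(Y)=2.25$ for $3.6$ and $3.11$. We have already shown that $\Aut(Y)$ is finite, so \eqref{eq:blow-up} applies.
\end{proof}

\section{Blow ups of the quadric and of direct products}
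\label{section:rational}

Next we show that the families
$$
2.21,\ 3.5,\ 3.8,\ 3.10,\ 3.12,\ 4.13
$$
are mixed. We begin with a way to check that an example is a Fano threefold.

\begin{remark}
\label{remark:ample}
Let $Y\subset\PP^n$ be a smooth threefold with $-K_Y\sim rH$, where $H$ is a hyperplane section. Let $C_i\subset Y$ be disjoint smooth curves, and suppose that $C_i$ is cut out on $Y$, as a scheme, by hypersurfaces of degree~$m_i$. If $\sum m_i<r$, then the blow up $X$ of these curves is Fano. Indeed, if $E_i$ are the exceptional divisors, then
$$
-K_X\sim\Big(r-\sum m_i\Big)H+\sum(m_iH-E_i).
$$
This class is base point free and positive on every curve, so it is ample.
\end{remark}

\begin{lemma}
\label{lemma:quadric}
The families $2.21$ and $3.10$ are mixed.
\end{lemma}

\begin{proof}
Let $C\subset\PP^4$ be the twisted quartic parameterized by $[1:t:t^2:t^3:t^4]$, so that $\Aut(\PP^4;C)\cong\PGL_2$. By Remark~\ref{remark:ample}, the blow up of $C$ on any smooth quadric containing it belongs to the family~$2.21$. The quadric
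$$
x_0x_4+x_1x_3-2x_2^2=0
$$
is smooth, contains $C$, and is invariant under the diagonal torus of $\PGL_2$. On the other hand, the equations of the quadrics through $C$ form the kernel of $\Sym^2U_4\to U_8$, which is $U_4\oplus U_0$. The $U_4$-component of a general equation has four distinct roots, so a general quadric has a finite stabilizer. By \eqref{eq:blow-up}, the family $2.21$ is mixed.

For $\varepsilon\in\{0,1\}$, consider the smooth quadric
$$
x_0x_1+y_0y_1+z^2+\varepsilon x_0(y_0+y_1)=0.
$$
The planes $x_0=x_1=0$ and $y_0=y_1=0$ cut out disjoint smooth conics on it. By Remark~\ref{remark:ample}, their blow up $X$ belongs to the family~$3.10$. The group $\Aut^0(X)\subset\SO_5$ preserves both planes, their common point, and its polar hyperplane $z=0$. So it acts separately on the variables $x$, $y$, and $z$, preserving the forms $x_0x_1$, $y_0y_1$, and $z^2$. Being connected, it lies in the torus of transformations
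$$
(x_0,x_1,y_0,y_1,z)\longmapsto(sx_0,s^{-1}x_1,ty_0,t^{-1}y_1,z).
$$
If $\varepsilon=0$, the whole torus acts on $X$. If $\varepsilon=1$, we need $st=st^{-1}=1$, so $\Aut^0(X)$ is trivial.
\end{proof}

\begin{lemma}
\label{lemma:graphs}
The families $3.5$, $3.8$, $3.12$, and $4.13$ are mixed.
\end{lemma}

\begin{proof}
Let $R\subset S$ be a smooth conic in $\PP^2$ or the diagonal in $\PP^1\times\PP^1$. Put $\delta=-K_S\cdot R$, so that $\delta=6$ or $\delta=4$. In both cases $-K_S-R$ is ample, and $\Aut^0(S;R)\cong\Aut(R)\cong\PGL_2$. Take a morphism $f\colon R\to\PP^1$ of degree $n$ with $3\le n<\delta$, and let $\pi\colon X\to Y=S\times\PP^1$ be the blow up of its graph.

We claim that $X$ is Fano. Let $D=R\times\PP^1$, and let $\widetilde D\cong D$ be its proper transform. Then
$$
-K_X\sim\pi^*(-K_Y-D)+\widetilde D,
$$
where $-K_Y-D$ is ample and $\widetilde D$ has degree $1$ on the curves contracted by~$\pi$. So $-K_X$ is big, and it is positive on every curve not contained in~$\widetilde D$. Its restriction to $\widetilde D\cong\PP^1\times\PP^1$ has bidegree $(\delta-n,1)$, which is ample. Thus $-K_X$ is big and positive on all curves, and it is ample by the base point free theorem.

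One has $h^{1,2}(X)=0$ and
$$
(-K_X)^3=(-K_Y)^3-2(\delta+2n)-2.
$$
For $S=\PP^2$ and $n=5,4,3$, we get Picard rank $3$ and degrees $20$, $24$, $28$. For $S=\PP^1\times\PP^1$ and $n=3$, we get Picard rank $4$ and degree~$26$. These invariants single out the families $3.5$, $3.8$, $3.12$, and $4.13$.

By \eqref{eq:blow-up}, the group $\Aut^0(X)$ is the identity component of
$$
\{(g,g')\in\PGL_2\times\PGL_2\mid f\circ g=g'\circ f\}.
$$
For $f(z)=z^n$ this group is infinite. For $f(z)=z^n+z$ it is finite, since $g$ permutes the $n\ge3$ critical points of $f$ and determines~$g'$.
\end{proof}

\section{Rational curves on the quintic del Pezzo threefold}
\label{section:V5}

The three families that remain are
$$
1.10,\ 2.20,\ 2.22.
$$
They correspond to rational curves of degrees $5$, $3$, and $2$ on $V_5$, so Lemma~\ref{lemma:V5} applies to all of them.

\begin{lemma}
\label{lemma:V5-blow-up}
The families $2.20$ and $2.22$ are mixed.
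\end{lemma}

\begin{proof}
By \eqref{eq:V5}, the plane $a_1=a_2=a_4=a_5=0$ cuts out on $V_5$ the smooth conic $a_0a_6+8a_3^2=0$. The subspace $a_1=a_3=a_5=0$ cuts out the scheme
$$
a_0a_4+3a_2^2=a_0a_6-9a_2a_4=a_2a_6+3a_4^2=0,
$$
which is the twisted cubic $[a_0:a_2:a_4:a_6]=[1:t:-3t^2:-27t^3]$. Let $C$ be one of these two curves. By Remark~\ref{remark:ample}, its blow up is Fano, and it belongs to the family $2.22$ or $2.20$, respectively. The diagonal torus preserves $C$, so this blow up has an infinite automorphism group.

The Hilbert scheme of $V_5$ has dimension at least
$$
\chi(\mathcal{N}_{C/V_5})=-K_{V_5}\cdot C\ge4
$$
at the point $[C]$. The one-parameter subgroups of $\PGL_2$ are parameterized by the plane $\PP(\mathfrak{sl}_2)$. So by Lemma~\ref{lemma:V5}, the smooth conics and twisted cubics with infinite stabilizers form a family of dimension at most~$3$. Hence a general deformation of $C$ has a finite stabilizer. Its blow up is Fano because ampleness is an open condition, and it has a finite automorphism group by~\eqref{eq:blow-up}.
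\end{proof}

For the last family we need the classical construction from the classification in rank~$1$. Denote by $H$ a hyperplane section of $V_5$.

\begin{theorem}[{\cite{Sh79}, \cite{Is89}; see \cite[Theorems~4.3.3 and~4.3.7]{IP99}}]
\label{theorem:double-projection}
An anticanonically embedded Fano threefold $X$ with $\gimel(X)=1.10$ contains a line. For every line $\ell\subset X$, the linear system $|-K_X-2\ell|$ defines a birational map $X\dashrightarrow V_5\subset\PP^6$. This map contracts exactly one divisor, whose image is a smooth rational curve $\Gamma$ of degree~$5$. The inverse map is given by the linear system $|3H-2\Gamma|$.
\end{theorem}

\begin{lemma}
\label{lemma:1-10}
The family $1.10$ is mixed.
\end{lemma}

\begin{proof}
The family contains the Mukai--Umemura threefold \cite{MU}, which is an equivariant compactification of the quotient of $\PGL_2$ by the icosahedral group. Its automorphism group is therefore infinite.

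Let $X$ be any member with a one-parameter subgroup $G\subset\Aut(X)$. By the Borel fixed point theorem, applied to the Hilbert scheme of lines, there is a $G$-invariant line on~$X$. The map of Theorem~\ref{theorem:double-projection} is then equivariant, so $G$ acts faithfully on $V_5$ and preserves~$\Gamma$. After composing the map with an element of $\PGL_2$, we may assume that $G$ is one of the two subgroups in the proof of Lemma~\ref{lemma:V5}. By that lemma, $\Gamma$ belongs to a fixed family of curves of dimension at most~$1$.

The threefold $X$ is recovered from $\Gamma$ as the image of $V_5$ under $|3H-2\Gamma|$. After a stratification of the family of curves, these images form an algebraic family over a base of dimension at most~$1$. Thus the points of $\cH$ with infinite automorphism groups lie in a subset of dimension at most $\dim\PGL_{N+1}+1$. On the other hand, $\chi(T_X)=-6$ by Lemma~\ref{lemma:RR}, so $\dim\cH=\dim\PGL_{N+1}+6$ by~\eqref{eq:Hilbert}. Hence some member has a finite automorphism group.
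\end{proof}

This completes the proof of Theorem~\ref{theorem:main}.

\appendix
\section{Table of families}
\label{section:table}

Each of the $105$ families appears in exactly one row below. The first column refers to the assertions of Theorem~\ref{theorem:main}, and the third counts the families in the row.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{8.2cm}|c|c|}
\hline
 & families & number & ref.\\
\hline\hline
(i) & 1.15--1.17, 2.26--2.36, 3.15--3.31, 4.3--4.12, 5.1--5.3 & 44 & \ref{lemma:large}\\
 & 3.9, 3.13, 3.14, 4.2, 6.1, 7.1, 8.1, 9.1, 10.1 & 9 & \ref{lemma:cones}\\
\hline
(ii) & 2.24 & 1 & \ref{corollary:2-24}\\
 & 2.21, 3.10 & 2 & \ref{lemma:quadric}\\
 & 3.5, 3.8, 3.12, 4.13 & 4 & \ref{lemma:graphs}\\
 & 2.20, 2.22 & 2 & \ref{lemma:V5-blow-up}\\
 & 1.10 & 1 & \ref{lemma:1-10}\\
\hline
(iii) & 1.1--1.9, 1.11--1.14 & 13 & \ref{corollary:rank-one}\\
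 & 2.2, 2.6, 2.8, 2.18, 3.1, 3.2, 3.3 & 7 & \ref{corollary:conic}\\
 & 2.4, 2.7, 2.9, 2.12--2.15, 2.17, 2.23, 2.25, 3.7, 4.1 & 12 & \ref{lemma:irrational}\\
 & 2.1, 2.3, 2.5, 2.10, 2.11, 2.16, 2.19, 3.4, 3.6, 3.11 & 10 & \ref{corollary:inherit}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{BKM}

\bibitem[BKM]{BKM}
A.~Bayer, A.~Kuznetsov, E.~Macr\`i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[Be77]{Be77}
A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 309--391.

\bibitem[BFT]{BFT}
P.~Belmans, E.~Fatighenti, F.~Tanturri, \emph{Polyvector fields for Fano 3-folds}, arXiv:2104.07626.

\bibitem[BSU]{BSU}
M.~Brion, P.~Samuel, V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem[CPS]{CPS}
I.~Cheltsov, V.~Przyjalkowski, C.~Shramov, \emph{Fano threefolds with infinite automorphism groups}, Izv. Math. \textbf{83} (2019), 860--907; arXiv:1809.09223.

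\bibitem[DIM]{DIM}
O.~Debarre, A.~Iliev, L.~Manivel, \emph{On the period map for prime Fano threefolds of degree~10}, arXiv:0812.3670.

\bibitem[DFK]{DFK}
A.~Dubouloz, K.~Fujita, T.~Kishimoto, \emph{Another view on smooth prime Fano threefolds of degree 22 with infinite automorphism groups}, arXiv:2512.08409.

\bibitem[EV]{EV}
H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar \textbf{20}, Birkh\"auser, 1992.

\bibitem[Is89]{Is89}
V.~Iskovskikh, \emph{Double projection from a line on Fano threefolds of the first kind}, Mat. Sb. \textbf{180} (1989), 260--278.

\bibitem[IP99]{IP99}
V.~Iskovskikh, Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[KPS]{KPS}
A.~Kuznetsov, Yu.~Prokhorov, C.~Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018), 109--185; arXiv:1605.02010.

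\bibitem[MM]{MM}
S.~Mori, S.~Mukai, \emph{Classification of Fano 3-folds with $B_2\ge2$}, Manuscripta Math. \textbf{36} (1981/82), 147--162; erratum, \textbf{110} (2003), 407.

\bibitem[Mu89]{Mu89}
S.~Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex~3}, Proc. Nat. Acad. Sci. USA \textbf{86} (1989), 3000--3002.

\bibitem[MU]{MU}
S.~Mukai, H.~Umemura, \emph{Minimal rational threefolds}, Lecture Notes in Math. \textbf{1016}, Springer, 1983, 490--518.

\bibitem[PW]{PW}
T.~Peternell, J.~Wi\'sniewski, \emph{On stability of tangent bundles of Fano manifolds with $b_2=1$}, J. Algebraic Geom. \textbf{4} (1995), 363--384; arXiv:alg-geom/9306010.

\bibitem[Pr90]{Pr90}
Yu.~Prokhorov, \emph{Automorphism groups of Fano manifolds}, Russian Math. Surveys \textbf{45}:3 (1990), 222--223.

\bibitem[Pr18]{Pr18}
Yu.~Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math. Surveys \textbf{73} (2018), 375--456.

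\bibitem[Sh79]{Sh79}
V.~Shokurov, \emph{The existence of a line on Fano varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 922--964.

\end{thebibliography}

\end{document}
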